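\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\hull}{Hull}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\pistol}{0^{\text{\P}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Mutual stationarity with divergent cofinalities and Woodin cardinals}
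\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose there is no inner model with a Woodin cardinal. We show that every singular cardinal carries an algebra whose proper cofinal subalgebras all have eventually constant cofinalities on one fixed cofinal set of regular cardinals. Nothing is assumed about cardinal arithmetic or the closure of the subalgebras. This raises two lower bounds for mutual stationarity, due to Adolf and to Adolf, Cox and Welch, from $\pistol$ to a Woodin cardinal. It also extends Adolf's theorem on alternating blocks to the core model below a Woodin cardinal.
\end{abstract}

\section{Introduction}

\begin{definition}[Foreman--Magidor \cite{FM}]
A sequence of sets $S_n\subseteq\aleph_n$, indexed by a tail of $\omega$, is \emph{mutually stationary} if every algebra on $\aleph_\omega$ has a subalgebra $X$ with $\sup(X\cap\aleph_n)\in S_n$ for all indices $n$. It \emph{has cofinalities} $\langle\mu_n\rangle$ if every point of $S_n$ has cofinality $\mu_n$. We put $S^n_m=\{\alpha<\aleph_n:\cof(\alpha)=\aleph_m\}$.
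\end{definition}

Cofinalities that are not eventually constant can be arranged from large cardinals \cite{LS}, and Adolf, Cox and Welch \cite{ACW} began the study of how much is needed. Adolf \cite{Ad} extended their bounds to sequences in which countable cofinality occurs infinitely often. Both papers rely on linear iterations and so stop at $\pistol$, the sharp for a strong cardinal. Our main theorem applies up to a Woodin cardinal.

\begin{thm}\label{first}
Assume there is no inner model with a Woodin cardinal, and let $\lambda$ be a singular cardinal. There are a cofinal set $A\subseteq\lambda$ of regular cardinals and an algebra on $\lambda$ such that, for every cofinal subalgebra $X\neq\lambda$, the value $\cof(\sup(X\cap\theta))$ is the same for all sufficiently large $\theta\in A\cap X$.
\end{thm}

The point is that $A$ does not depend on $X$. This gives the following lower bounds.

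\begin{thm}\label{second}
Each of the following implies that there is an inner model with a Woodin cardinal.
\begin{itemize}
\item[(a)] For some $k<l<\omega$, the sequence $\langle S^n_{f(n)}:l<n<\omega\rangle$ is mutually stationary for every $f:\omega\to\{k,l\}$.
\item[(b)] Some mutually stationary sequence has cofinalities converging to $\aleph_\omega$.
\end{itemize}
\end{thm}

The earlier conclusion was $\pistol$ in both cases: see \cite[Theorem 1.3]{Ad} for (a) and \cite[Theorem 9]{ACW} for (b). We allow $k=0$, for which (a) is consistent by work of Shelah \cite[Section 6]{CFM} and, when $l=1$, of Jensen \cite{Jen}. Woodin cardinals have also been obtained from a different hypothesis on substructures, a long form of Chang's conjecture \cite{AdPD}.

The next theorem is \cite[Theorem 1.2]{Ad} with a weaker smallness assumption. In addition, the cardinals it produces are cofinal in $\aleph_\omega$.

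\begin{thm}\label{third}
Assume there is no inner model with a Woodin cardinal. Let $2\le l<\omega$, and let a mutually stationary sequence have cofinalities $\langle\mu_n\rangle$. Suppose there are two different cardinals $\mu$ such that $\mu=\mu_n=\dots=\mu_{n+l-1}$ for infinitely many $n$. Then for each $\eta<\aleph_\omega$ there are infinitely many $n$ for which some $\kappa>\eta$ satisfies
\[ (\kappa^+)^K<\aleph_n \quad\text{and}\quad o^K(\kappa)\ge(\aleph_n^{+(l-1)})^K\ge(\kappa^{+(l+1)})^K. \]
Here $\aleph_n$ is computed in $V$.
\end{thm}

Two difficulties arise beyond $\pistol$. First, extenders can overlap the cardinals whose cofinalities we want to compute. We use the failure of Woodinness to find a cofinal set of cardinals which the main branch of an iteration tree must eventually leave alone. Second, the main branch on the $K$-side need not drop, and the covering machinery does not apply to arbitrary substructures. We show that a divergent pattern of cofinalities must then be inherited from an initial segment of $K$, and that such initial segments are rigid in a strong sense. We do not obtain an equiconsistency, and we do not settle Adolf's question on J\'onsson cardinals.

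Section 2 collects the inner model theory we use. Sections 3 and 4 deal with the two difficulties. The theorems are proved in Section 5. Open questions and a note on the origin of the methods follow.

\section{Preliminaries}

From now on we assume that there is no inner model with a Woodin cardinal. Premice are $1$-small and Mitchell--Steel indexed, and our conventions on normal trees, copying and type 3 premice are those of \cite{MS,Out}. We write $\lh(E)$ for the index of $E$ and $\nu(E)$ for its natural length. Cofinalities are always computed in $V$, and cardinal successors in the premouse under discussion.

$K$ is the core model. Its theory was developed in \cite{CMIP} using a measurable cardinal, which was eliminated in \cite{JS}. The model $K$ has no Woodin cardinals. It is iterable, also for stacks, by choosing unique cofinal wellfounded branches, and it wins its coiteration with every iterable set premouse. It satisfies \emph{weak covering}: $\cof(\tau)=|\tau|$ for every successor cardinal $\tau\ge\omega_2$ of $K$.

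Call a premouse \emph{ample} if it is passive and satisfies $\ZFC^-$ together with ``there is no Woodin cardinal''. Thus $K$ is ample, and so is $K|\delta^+$ for each infinite $K$-cardinal $\delta$. We use the following standard facts.

\begin{itemize}
\item[(P1)] If $\delta$ is a limit cardinal of an ample $M$, then a normal tree on $M|\delta$ can be read as a tree on $M$. The embedding $k:M\to M'$ along a non-dropping branch is elementary, cofinal, and continuous at successor cardinals. The corresponding iterate of $M|\delta$ is $M'|\sup k[\delta]$.
\item[(P2)] Extenders $E,G$ used on opposite sides of a coiteration are never \emph{compatible}. That is, neither of $E\restr\nu(E)$ and $G\restr\nu(G)$ is an initial segment of the other.
\item[(P3)] A phalanx of weasels without Woodin cardinals and their iterates is iterable if each of its countable elementary substructures embeds into an iterable phalanx. This is the usual reflection argument with $Q$-structures \cite[\S\S2, 6]{CMIP}.
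\end{itemize}

\begin{lemma}[{\cite[Lemma 10]{ACW}}]\label{core}
Let $M$ be a premouse that is $(n+1)$-sound above $\eta$. If $\eta<\tau\le\rho_n(M)$ and $\tau$ is regular in $M$, then $\cof(\tau)=\cof(\rho_n(M))$.
\end{lemma}

For cardinals $\kappa<\gamma$ of a premouse, say that $\kappa$ \emph{overlaps} $\gamma$ if the indices of total extenders with critical point $\kappa$ are cofinal in $\gamma^+$. In that case $o(\kappa)\ge\gamma^+$.

\begin{lemma}\label{isc}
Let $E$ be on the sequence of $M$, and let $\gamma>\crit(E)$ be a cardinal of $M|\lh(E)$ with $\gamma^+\le\nu(E)$. Then $E\restr\gamma\in M|\lh(E)$, and $\crit(E)$ overlaps $\gamma$ there. Consequently, if $\kappa$ overlaps $\gamma$, then it overlaps all cardinals between $\kappa$ and $\gamma$.
\end{lemma}

\begin{proof}
For $\gamma\le\xi<\gamma^+$ the initial segment condition gives $E\restr\xi\in M|\lh(E)$. So the ultrapower by $E\restr\xi$ computes a smaller successor of $\gamma$. It follows that the generators of $E$ are cofinal in $\gamma^+$. By the initial segment condition again, the trivial completion of $E\restr\xi$ is on the sequence for cofinally many $\xi<\gamma^+$.
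\end{proof}

The rest of this section is needed only in Section 4. We write $\Phi(\cU)$ for the phalanx of a normal tree $\cU$. Suppose the extenders of $\cU$ are shorter than $\nu$, and $S$ agrees with the last model of $\cU$ below $\nu$. Then $\Phi(\cU)\conc(S,\nu)$ is the phalanx with $S$ added on top, in which extenders with critical point below $\nu$ go back to the appropriate model of $\cU$.

\begin{fact}[{\cite[\S\S3, 5]{CMIP}, \cite{JS}}]\label{witness}
For each regular uncountable $\theta$ there is a \emph{soundness witness} for $K|\theta$. This is an iterable, ample, thick weasel $W\triangleright K|\theta$ such that $W|\theta\subseteq\hull^W(\Gamma)$ for every thick $\Gamma$.
\end{fact}

Thick weasels are universal, and the embeddings that occur below fix thick sets. So the fact has the following familiar consequence.

\begin{itemize}
\item[(P4)] Let $\cU$ be a normal tree on $W$ of length $<\theta$. Let $S=\ult(W,F)$, where $F$ has length $\nu<\theta$, and suppose $\Phi(\cU)\conc(S,\nu)$ is an iterable phalanx. Then its coiteration with $\Phi(\cU)$ ends in a common model $Q$. Neither main branch, traced back to $W$, drops, and the two resulting embeddings $W\to Q$ agree on $W|\theta$.
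\end{itemize}

For trivial $\cU$ the next lemma is an instance of Steel's theorem on generated phalanxes \cite[Theorem 6.9]{CMIP}. We obtain the general case by running Schlutzenberg's construction of a strategy for stacks \cite[\S\S8--9]{Sch} from different initial data. See also \cite{SiS} for that construction.

\begin{lemma}\label{phalanx}
Let $\cU$ be a normal tree on $W$ with last model $R$, and let $\nu$ be a limit cardinal of $R$. Let $\cU_0=\cU\restr(\alpha+1)$ be the part of $\cU$ that uses extenders shorter than $\nu$. Let $N$ be an initial segment of the last model of a normal tree $\cV$ on $R$ whose extenders are all longer than $\nu$. (Both trees are shorter than the height of $W$.) Then $\Phi(\cU_0)\conc(N,\nu)$ is iterable.
\end{lemma}

\begin{proof}
As a tree $\cT$ on the phalanx is built, we attach to each model $M^\cT_\xi$ a normal tree $\cX_\xi$ on $W$. We also define a map $\sigma_\xi$ from $M^\cT_\xi$ into an initial segment of the last model of $\cX_\xi$.

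To the root $M^\cU_\beta$, for $\beta\le\alpha$, we attach $\cU\restr(\beta+1)$ and the identity. To $N$ we attach the embedding normalization of the stack $(\cU,\cV)$ and its realization map. Since the extenders of $\cV$ are longer than $\nu$, this tree extends $\cU_0$ by extenders longer than $\nu$, and the map is the identity on $\nu$. These two properties persist at all later models.

At a successor step let $G=\sigma_\xi(E^\cT_\xi)$. Let $\zeta\ge\alpha$ be least such that $G$ is on the sequence of $M^{\cX_\xi}_\zeta$. Then $\cY_\xi=\cX_\xi\restr(\zeta+1)\conc\langle G\rangle$ is normal. Let $\eta$ be the $\cT$-predecessor of $\xi+1$.
\begin{itemize}
\item Suppose $\crit(E^\cT_\xi)<\nu$. Then $G$ has the same critical point as $E^\cT_\xi$ and measures the same sets. So $\cY_\xi$ applies $G$ to the same initial segment of the same $M^\cU_\beta$ to which $\cT$ applies $E^\cT_\xi$. Put $\cX_{\xi+1}=\cY_\xi$ and obtain $\sigma_{\xi+1}$ from the shift lemma.
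\item Otherwise $M^\cT_\eta$ is $N$ or a later model. As in \cite{Sch}, $\cX_{\xi+1}$ is $\cY_\xi$ followed by the copy of the remainder of $\cX_\eta$, and $\sigma_{\xi+1}$ is the shift map followed by the realization map.
\end{itemize}
In both cases this is the usual one-step normalization of $\cX_\eta$ by $G$. In the first case there is simply no remainder to copy.

At a limit step let $\cY$ be the union of the $\cY_\xi$. Its nodes beyond $\cU_0$ fall into consecutive blocks, the $\xi$-th of which ends at the node from which $\sigma_\xi(E^\cT_\xi)$ is taken. The $\cY$-predecessors of a node in block $\xi$ lie in $\cU_0$ or in blocks $\eta\le_\cT\xi$. So the branch $c$ of $\cY$ chosen by the strategy of $W$ determines a cofinal branch $b$ of $\cT$. Along $b$ only one tree is being copied, namely the tree attached to the root of $b$. Hence the limit step of \cite{Sch} applies unchanged: we continue $\cY\conc c$ with the copy of what remains of that tree, and take the direct limit of the maps $\sigma_\xi$ for $\xi\in b$.

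The construction requires strong hull condensation, to ensure that the copied parts follow the strategy. This holds here, because a tree that embeds into a tree with wellfounded models has wellfounded models, and cofinal wellfounded branches are unique.
\end{proof}

\section{Divergent mice}

Let $\delta$ be a limit cardinal of a premouse $M$, and let $P=M|\delta$. We regard the levels of $L(P)$, beginning with $P$ itself, as premice with no further extenders. For $A\subseteq\delta$, say that $\kappa$ is \emph{$A$-strong up to} $\gamma$ if $P$ contains a total extender $G$ with critical point $\kappa$ such that
\[ \ult(P,G)|\gamma=P|\gamma \quad\text{and}\quad i_G(A\cap\kappa)\cap\gamma=A\cap\gamma. \]
An \emph{obstruction} is a pair $(A,D)$ such that $D\subseteq\delta$ is a club of limit cardinals of $P$, and no $\kappa<\gamma$ is $A$-strong up to $\gamma$ for any $\gamma\in D$. Let $Q(P)$ be the least level $Q$ of $L(P)$ such that one of the following holds.
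\begin{itemize}
\item[(R)] $Q$ contains an obstruction.
\item[(S)] $Q$ contains no obstruction, and some cofinal partial map from an ordinal $<\delta$ into $\delta$ is definable over $Q$.
\end{itemize}

Consider a level of $L(P)$ that satisfies $\ZFC^-$ and in which $\delta$ is a cardinal but not Woodin. If $\delta$ is regular there, then closing off under a witness to non-Woodinness gives an obstruction. So in any case $Q(P)$ is a proper initial segment of that level. By $1$-smallness this applies to the first active level of $M$ above $\delta$, with its top extender removed. Hence
\begin{equation}\label{Qexists}
Q(P)\triangleleft M\quad\text{if $M$ is ample or has an active level above $\delta$.}
\end{equation}

Now let $M$ be ample and $Q=Q(P)$. Note that $\rho_\omega(Q)\ge\delta$, and that $\delta$ is regular in $Q$ if $\delta\in Q$. We define the \emph{basic sets} of $P$.

In case (R) put $n=0$. The only basic set is the club $D$ of the first obstruction in the order of construction.

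In case (S) let $n$ be least such that a singularizing map is $r\Sigma_{n+1}$ over $Q$ in parameters, and let $Q^n$ be the $n$-th reduct. Fix $\eta<\delta$ and $q\in Q^n$. For each proper initial segment $H$ of $Q^n$ in the $S$-hierarchy that contains $\eta$ and $q$, let $x_H$ be the closure in the ordinals of
\[ \{\,|\xi|^P:\xi\in\delta\cap\hull_1^H(\eta\cup\{q\})\,\}. \]
This set is bounded in $\delta$ and belongs to $P$. The basic sets are those unions $D(\eta,q)=\bigcup_H x_H$ that are cofinal in $\delta$; there is one by the choice of $n$. Each $D(\eta,q)$ is contained in the range of a function on an ordinal $<\delta$ that is definable over $Q$. To get it, use the Skolem function of $Q^n$, and name each limit point by the next point above it.

In both cases a basic set is an increasing union of closed bounded sets belonging to $P$. We call these its \emph{pieces}.

\begin{definition}
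For $\eta<\delta$ let $O_\eta$ be the set of cardinals of $P$ not overlapped by any $\kappa>\eta$. A \emph{barrier} for $P$ is a set $D\cup O_\eta$ with $D$ basic and $\eta<\delta$. We call $P$ \emph{divergent} if $\gamma\mapsto\cof(\gamma^+)$ fails to be eventually constant on some barrier.
\end{definition}

These notions depend only on $P$, not on $M$.

\begin{lemma}\label{transfer}
Let $k:M\to M'$ be an elementary embedding of ample premice, and let $\delta$ be a limit cardinal of $M$. Put $\delta'=\sup k[\delta]$, $P=M|\delta$ and $P'=M'|\delta'$. For $\gamma<\delta'$ let $\bar\gamma$ be least with $k(\bar\gamma)\ge\gamma$.
\begin{itemize}
\item[(a)] If $B$ is a barrier for $P$, then $k[B]$ is contained in a barrier for $P'$.
\item[(b)] If $B'$ is a barrier for $P'$, then $\{\bar\gamma:\gamma\in B'\}$ is contained in a barrier for $P$.
\end{itemize}
In particular, if $k$ is an iteration map and $P$ is divergent, then so is $P'$.
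\end{lemma}

\begin{proof}
Let $Q$ and $n$ be as above. Let $\hat k:Q\to Q'$ be the $n$-ultrapower of $Q$ by the extender of length $\delta'$ derived from $k\restr P$. Then $Q'$ embeds into $k(Q)$ via $[a,f]\mapsto k(f)(a)$. The functions $f$ used in the ultrapower do not singularize $\delta$, so $\hat k$ is continuous at $\delta$. Hence $Q'$ is a level of $L(P')$.

We check that $Q'=Q(P')$, with the same case and the same $n$. The map $\hat k$ is $\Sigma_1$-elementary. It therefore preserves the regularity of $\delta$, the absence of obstructions from $Q$ or from a level of $Q$, and the first obstruction if there is one. This settles case (R).

In case (S), $\hat k$ is cofinal on the $n$-th reducts, and the definition of the singularizing map yields one over $Q'$. Suppose $n>0$. Every parameter in $Q'$ has the form $\hat k(f)(a)$ with $a\in[\delta']^{<\omega}$. So the range of an $r\Sigma_n(Q')$ map from a bounded set into $\delta'$ is covered by the range of the $\hat k$-image of such a map over $Q$. The latter map is bounded in $\delta$, and $\hat k$ preserves the bound. Thus $n$ is still least.

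It follows that if $D$ is basic for $P$ with pieces $x$, then $D'=\bigcup_x k(x)$ is basic for $P'$. Every basic set of $P'$ is contained in one of this form. In case (S), write its parameter as $\hat k(f)(a)$ with $f\in Q^n$, and use $D(\eta,f)$ for large $\eta$. Clearly $k[D]\subseteq D'$. Conversely, if $\gamma\in k(x)$ then $\bar\gamma\in x$. Otherwise $x$, being closed, misses an interval $(\beta,\bar\gamma]$. Then $k(x)$ misses $(k(\beta),k(\bar\gamma)]$, which contains $\gamma$.

Finally, $k[O_\eta]\subseteq O_{k(\eta)}$ by elementarity. If $\gamma$ is a cardinal and some $\kappa>\eta$ overlaps $\bar\gamma$, then $k(\kappa)<\gamma\le k(\bar\gamma)$, so $k(\kappa)$ overlaps $\gamma$ by Lemma \ref{isc}. Thus $\gamma\in O_{k(\eta)}$ implies $\bar\gamma\in O_\eta$. As the sets $O_\eta$ increase with $\eta$, this proves (a) and (b). The last assertion follows from (a) and (P1).
\end{proof}

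Conversely, iteration cannot create divergence.

\begin{proposition}\label{pullback}
Let $P'$ be a divergent initial segment, of height $\delta'$, of some ample premouse. Let $\cT$ be a normal tree on an ample premouse, or on a phalanx of ample premice. Suppose its extenders are shorter than $\delta'$, and its last model $M_\theta$ has $P'$ as a proper initial segment. Then the main branch does not drop. If $i:N\to M_\theta$ is its embedding, then there is a limit cardinal $\delta$ of $N$ such that $\sup i[\delta]=\delta'$ and $N|\delta$ is divergent.
\end{proposition}

\begin{proof}
Let $b$ be the main branch, and let the barrier $B=D\cup O_\eta$ witness divergence.

First, $\delta'$ is a cardinal of $M_\theta$. Otherwise take the first level past $P'$ that projects below $\delta'$. This level is sound, so by Lemma \ref{core} all large successor cardinals of $P'$ have the same cofinality, contradicting divergence.

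Next, $Q(P')\triangleleft M_\theta$. Otherwise $M_\theta\trianglelefteq Q(P')$ by \eqref{Qexists}. Then $M_\theta$ is sound, so $b$ does not drop and $M_\theta$ is ample. This contradicts \eqref{Qexists}.

Call a cardinal $\gamma$ of $P'$ \emph{covered} if some extender $E$ used on $b$ has $\crit(E)<\gamma$ and $\gamma^+\le\nu(E)$.

\begin{claim}
No sufficiently large $\gamma\in B$ is covered.
\end{claim}

This is clear if the generators of $b$ are bounded in $\delta'$. Otherwise $\theta$ is a limit and the critical points along $b$ are cofinal in $\delta'$. Choose $\alpha\in b$ past all drops with $\crit(i_{\alpha\theta})>\eta$. In case (R) we require that $\ran(i_{\alpha\theta})$ contains the obstruction $(A,D)$. In case (S) we require that it contains a function on an ordinal below $\crit(i_{\alpha\theta})$ whose range includes $D$. Both are possible because $Q(P')\triangleleft M_\theta$.

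Suppose $\gamma>\crit(i_{\alpha\theta})$ is covered by $E$, and let $\kappa=\crit(E)$. Then $E$ is used after $\alpha$, so $\gamma\notin O_\eta$ by Lemma \ref{isc}. In case (S) we have $D\subseteq\ran(i_{\alpha\theta})$, and this range misses $[\kappa,\nu(E))$. So $\gamma\notin D$. In case (R), the preimage of $A$ in the model to which $E$ is applied agrees with $A$ below $\kappa$, and later critical points on $b$ are at least $\nu(E)$. Hence
\[ i_E(A\cap\kappa)\cap\nu(E)=A\cap\nu(E). \]
So $E\restr\gamma\in P'$ makes $\kappa$ $A$-strong up to $\gamma$, and again $\gamma\notin D$. This proves the claim.

\medskip
For uncovered $\gamma$ let $\alpha(\gamma)$ be the first node of $b$ at which the next extender on $b$ has critical point $\ge\gamma$. Put $\alpha(\gamma)=\theta$ if there is no such node. The generators of $b$ up to $\alpha(\gamma)$ are bounded by some $\eta_\gamma<\gamma^+$. If $b$ does not drop after $\alpha(\gamma)$, then $M_{\alpha(\gamma)}$ and $P'$ have the same subsets of $\gamma$, and hence the same $\gamma^+$.

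\begin{claim}
The branch $b$ does not drop.
\end{claim}

Suppose it does, and let $n$ be its final degree. Assume first that the generators of $b$ are bounded in $\delta'$. Take the largest $m\le n$ with $\delta'\le\rho_m(M_\theta)$. Then $M_\theta$ is $(m+1)$-sound above some ordinal $<\delta'$. By Lemma \ref{core}, $\cof(\gamma^+)=\cof(\rho_m(M_\theta))$ for all large $\gamma$.

Now assume the generators are unbounded. For large $\gamma\in B$ the node $\alpha=\alpha(\gamma)$ lies past all drops in model or degree. Then $M_\alpha$ is $(n+1)$-sound above $\eta_\gamma$, and $\gamma^+\le\rho_n(M_\alpha)$. So $\cof(\gamma^+)=\cof(\rho_n(M_\alpha))$. This value does not depend on $\alpha$, because the remaining branch embeddings are cofinal in $\rho_n$. Both cases contradict the choice of $B$, which proves the claim.

\medskip
Thus $i:N\to M_\theta$ exists. Let $\bar\gamma$ be least with $i(\bar\gamma)\ge\gamma$. If $\bar\gamma$ is the largest cardinal of $N$, read $(\bar\gamma^+)^N$ as the height of $N$.

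\begin{claim}\label{formula}
If $\gamma$ is uncovered, then $\cof(\gamma^+)=\cof((\bar\gamma^+)^N)$.
\end{claim}

Let $h:N\to M_{\alpha(\gamma)}$ be the branch embedding. Then $\bar\gamma$ is also least with $h(\bar\gamma)\ge\gamma$. If $h(\bar\gamma)=\gamma$, use continuity at successor cardinals. Otherwise $\bar\gamma$ is a limit cardinal of $N$ by its minimality, so $\gamma^+<h(\bar\gamma)$. Every ordinal below $\gamma^+$ is then $h(f)(a)$ for some $f:[\bar\gamma]^{<\omega}\to\bar\gamma$ in $N$ and some $a\in[\eta_\gamma]^{<\omega}$. For $\iota<(\bar\gamma^+)^N$ let $s(\iota)$ be the supremum of the ordinals below $\gamma^+$ obtained in this way from functions $f\in N|\iota$.

Enumerate these functions in $N$ as $\vec f=\langle f_\zeta:\zeta<\bar\gamma\rangle$. Since $h[\bar\gamma]\subseteq\gamma$, the ordinals in question lie in
\[ \{\,h(\vec f\,)_\zeta(a):\zeta<\gamma,\ a\in[\eta_\gamma]^{<\omega}\,\}. \]
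This is a set of size at most $\gamma$ in $M_{\alpha(\gamma)}$, so $s(\iota)<\gamma^+$. Hence $s$ is a non-decreasing cofinal map from $(\bar\gamma^+)^N$ into $\gamma^+$, which proves the claim.

\medskip
Let $\delta$ be least with $i(\delta)\ge\delta'$. If $\sup i[\delta]<\delta'$, then $\bar\gamma=\delta$ for all large $\gamma$, and Claim \ref{formula} contradicts the choice of $B$. So $\sup i[\delta]=\delta'$, and $\delta$ is a limit cardinal of $N$. By Claim \ref{formula} and Lemma \ref{transfer}(b), $N|\delta$ is divergent.
\end{proof}

\section{Embeddings of divergent initial segments}
\setcounter{claim}{0}

Weak covering does not prevent $K$ from having divergent initial segments. They occur at limit cardinals of $V$, and they may occur below $\omega_2$. We now show that an embedding of such a segment into an iterate of $K$ must begin with an extender of the iteration.

\begin{proposition}\label{rigid}
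Let $K|\delta$ be divergent. Let $\cU$ be a normal tree on $K$ with a non-dropping main branch and last model $R$, and let $\varepsilon$ be a limit cardinal of $R$. Let $j:K|\delta\to R|\varepsilon$ be cofinal and $\Sigma_0$-elementary, with critical point $\kappa$. Then $\cU$ uses an extender $E$ with $\crit(E)=\kappa$ and $\nu(E)<j(\kappa)$ such that
\[ x\in E_a\iff a\in j(x) \]
for all $a\in[\nu(E)]^{<\omega}$ and all $x\subseteq[\kappa]^{|a|}$ in $K$.
\end{proposition}

\begin{proof}
We argue by induction on $\kappa$, for all $\delta$, $\cU$ and $j$ simultaneously.

The ordinal $\kappa$ is regular in $K$, and $R$ agrees with $K$ below $\kappa$. So all extenders of $\cU$ are longer than $\kappa$. Since also $x=j(x)\cap\kappa$ for $x\subseteq\kappa$ in $K$, the models $R$ and $K$ have the same subsets of $\kappa$. It follows that $\kappa$ is a limit cardinal of $K$, and that $\nu=j(\kappa)$ is a limit cardinal of $R$. Let $F$ be the $(\kappa,\nu)$-extender derived from $j$.

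Take a regular $\theta$ above $\delta^+$, $\varepsilon$, the length of $\cU$ and the lengths of its extenders. Let $W$ be a soundness witness for $K|\theta$, and read $\cU$ as a tree on $W$. This does not change $R|\varepsilon$. Let $\cU_0$ be the part of $\cU$ that uses extenders shorter than $\nu$. Put $S=\ult(W,F)$, so that $S|\nu=R|\nu$.

\begin{claim}\label{absorb}
Let $Z\subseteq W$ be countable, and let $M$ be the transitive collapse of $\hull^W((\kappa+1)\cup Z)$. There are a normal tree $\cV$ on $K|\delta$ using only extenders longer than $\kappa$, an initial segment $M'$ of its last model, and an elementary $e:M\to M'$ that is the identity on $\kappa$.
\end{claim}

The premouse $M$ is ample. It is the union of countably many sets that belong to $M$ and have size at most $\kappa$ there, one for each Skolem term with parameters from $Z$. So all successor cardinals of $M$ above $\kappa$ have cofinality $\omega$. In particular, no initial segment of $M$ of height $>\kappa$ is divergent.

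The phalanx $(K|\delta^+,M,\kappa)$ is iterable, since both models embed into initial segments of $W$ by maps that are the identity on $\kappa$. Coiterate it with $K|\delta$, obtaining $\cT$ on the phalanx and $\cV$ on $K|\delta$. All extenders used are longer than $\kappa$.

Suppose that the main branch of $\cV$ does not drop, and that its last model $P'$ is a proper initial segment of the last model of $\cT$. By Lemma \ref{transfer}, $P'$ is divergent. Its height $\delta'$ is at least $\delta>\kappa$, and it exceeds all lengths used. Proposition \ref{pullback} gives a branch embedding $i$ of $\cT$ and a divergent initial segment of the root, of some height $\delta_1$, with $\sup i[\delta_1]=\delta'$.

If the root were $M$, then $\delta_1\le\kappa$ and $i\restr\kappa$ would be the identity, so $\delta'\le\kappa$. Hence the root is $K|\delta^+$. The first extender $G$ on the branch then has critical point $\mu<\kappa$, and $\mu<\delta_1$ because $\delta'>\kappa$. Apply the induction hypothesis to $i\restr(K|\delta_1):K|\delta_1\to P'$ and to $\cV$, read as a tree on $K$. It yields an extender used in $\cV$ that is compatible with $G$, contrary to (P2).

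So the main branch of $\cT$ does not drop, and its last model $M'$ is an initial segment of the last model of $\cV$. The root cannot be $K|\delta^+$. If it were, then reading $\cV$ as a tree on $K|\delta^+$, we would have embedded $K|\delta^+$ into a proper initial segment of one of its iterates, or into a dropping iterate. This contradicts the Dodd--Jensen lemma. So the root is $M$, and the branch embedding is the desired $e$.

\begin{claim}\label{iterable}
$S$ is wellfounded, and $\Phi(\cU_0)\conc(S,\nu)$ is iterable.
\end{claim}

Let $Y$ be a countable elementary substructure of a large rank initial segment of $V$ containing all the objects above. Apply Claim \ref{absorb} with $Z=Y\cap W$. Every element of $Y\cap S$ has the form $[a,f]$ with $f\in Z$. So $Y\cap S$ embeds into $\ult(M,F)$ by a map that is the identity on $Y\cap\nu$.

Copy $\cV$ by $j$ to a tree on $R|\varepsilon$, and read the result as a tree on $R$. Its extenders are longer than $\nu$. The final copy map $j'$ agrees with $j$ on the subsets of $[\kappa]^{<\omega}$ in its domain. It maps $M'$ at least $\Sigma_1$-elementarily into an initial segment $N$ of the last model. For $x\subseteq[\kappa]^n$ in $M$ we have $e(x)\cap[\kappa]^n=x$, and therefore
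\[ j'(e(x))\cap[\nu]^n=j'(x)=j(x). \]
Thus $[a,f]\mapsto j'(e(f))(a)$ defines a $\Sigma_1$-elementary embedding of $\ult(M,F)$ into $N$ that is the identity on $\nu$.

Consequently the collapse of the part of $\Phi(\cU_0)\conc(S,\nu)$ lying in $Y$ embeds into $\Phi(\cU_0)\conc(N,\nu)$. The latter is iterable by Lemma \ref{phalanx}. So $S$ is wellfounded, and the claim follows from (P3).

\medskip
Coiterate $\Phi(\cU_0)\conc(S,\nu)$ with $\Phi(\cU_0)$. All new extenders are longer than $\nu$, and the second side is a normal tree $\cU_1$ on $W$ extending $\cU_0$. By (P4) there is a common last model $Q$, there are no drops on the main branches, and the two embeddings of $W$ into $Q$ agree on $W|\theta$.

The main branch on the first side lies above $S$. Suppose instead that it leaves $\cU_0$ by a new extender $G$, so that $\crit(G)<\nu$. Follow the two main branches from $W$. As long as they have used the same extenders, the two remaining embeddings agree on the image of $W|\theta$ and fix the generators used so far. Hence they agree on the current model below $\theta$. So the next extenders are compatible, and therefore equal by the initial segment condition. This continues up to and including $G$, contradicting (P2).

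We thus have a branch embedding $l:S\to Q$ that is the identity on $\nu$, and $l\circ i_F$ agrees with the main branch embedding of $\cU_1$ on $W|\theta$. The first extender $E$ on that branch therefore has critical point $\kappa$ and agrees with $F$ below $\min(\nu(E),\nu)$. If $E$ is used in $\cU_0$, we are done.

Otherwise $\lh(E)>\nu$, and so $\nu(E)\ge\nu$. The initial segment condition gives $F\restr\xi\in R|\nu$ for all $\xi<\nu$. But $j(f)(\kappa)<\nu$ for every $f:\kappa\to\kappa$ in $R$. So these extenders make $\kappa$ a Shelah cardinal in $R|\nu$, and hence Woodin in $R$. This is a contradiction.
\end{proof}

\section{Cofinalities of arbitrary substructures}

All three theorems follow from one statement about $K$. In it $O_\eta$ is computed in $K|\lambda$, and $X$ need not belong to $K$.

\begin{thm}\label{hulls}
Let $\lambda$ be an uncountable limit cardinal of $K$. There is a cofinal set $C\subseteq\lambda$ of $K$-cardinals, definable in $K|\lambda^+$, with the following property. Suppose $X\prec K|\lambda^+$, the set $X\cap\lambda$ is not an ordinal, and $\eta\in X\cap\lambda$. Then
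\[ \gamma\longmapsto\cof\bigl(\sup(X\cap(\gamma^+)^K)\bigr) \]
is constant on a nonempty final segment of $X\cap(C\cup O_\eta)$.
\end{thm}

\begin{proof}
Let $C$ be the first basic set of $K|\lambda$. Let $\pi:\bar K\to K|\lambda^+$ invert the collapse of $X$. Put $\pi(\bar\lambda)=\lambda$ and $P=\bar K|\bar\lambda$. Then $\bar K$ is ample and iterable, and $\pi$ has a critical point $\kappa_0<\bar\lambda$. The preimage of $C\cup O_\eta$ is a barrier for $P$. So if the conclusion fails, then $P$ is divergent.

Assume this, and coiterate $K$ with $P$. We obtain $\cT$ on $K$ and $\cU$ on $P$. Since $K$ wins, the main branch of $\cU$ does not drop, and its last model $P'$ is a proper initial segment of the last model of $\cT$. By Lemma \ref{transfer}, $P'$ is divergent. By Proposition \ref{pullback}, the main branch of $\cT$ does not drop, and its embedding $i$ maps some divergent $K|\delta$ cofinally into $P'$.

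Copy $\cU$ to a tree $\pi\cU$ on $K$, with copy maps $\pi_\beta$, final copy map $\pi_\infty$ and last model $R$. The premice $P$ and $K$ agree below $\kappa_0$, which is a cardinal of $P$. So all extenders of $\cU$ are longer than $\kappa_0$, and all copy maps have critical point $\kappa_0$.

Put $j=\pi_\infty\circ i\restr(K|\delta)$. It maps $K|\delta$ cofinally into $R|\varepsilon$ for a limit cardinal $\varepsilon$ of $R$. It is not the identity, since if $i\restr\delta$ is the identity then $\delta\ge\bar\lambda>\kappa_0$. Its critical point $\kappa$ is the least ordinal moved by $i$ or $\pi$.

Proposition \ref{rigid} gives an extender $\pi_\beta(E^\cU_\beta)$ of $\pi\cU$ that has critical point $\kappa$ and agrees with $j$. In particular $\kappa\in\ran(\pi_\beta)$, so $\kappa\ne\kappa_0$. Hence $\kappa=\crit(i)=\crit(E^\cU_\beta)<\kappa_0$, and $\pi_\beta$ fixes the sets measured by $E^\cU_\beta$. For such a set $x$ and $a\in[\nu(E^\cU_\beta)]^{<\omega}$, we have $\pi_\beta(a)=\pi_\infty(a)$, and so
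\[ x\in(E^\cU_\beta)_a\iff x\in\pi_\beta(E^\cU_\beta)_{\pi_\beta(a)}\iff\pi_\infty(a)\in j(x)\iff a\in i(x). \]
Thus $E^\cU_\beta$ is compatible with the first extender on the main branch of $\cT$. This contradicts (P2).
\end{proof}

Now let $\lambda$ be a singular cardinal of $V$. Consider structures $X\prec H_\chi$, for $\chi$ large, that contain $K|\lambda^+$ and meet $\lambda$ in a cofinal proper subset. Theorem \ref{hulls} applies to $X\cap K|\lambda^+$. Moreover, every limit ordinal $\tau\in X$ satisfies
\begin{equation}\label{cofs}
\cof(\sup(X\cap\tau))=\cof(\sup(X\cap\cof(\tau))),
\end{equation}
because $X$ contains an increasing cofinal map from $\cof(\tau)$ to $\tau$.

\begin{proof}[Proof of Theorem \ref{first}]
Put $A=\{\cof((\gamma^+)^K):\gamma\in C\setminus\omega_2\}$. By weak covering, $A$ is cofinal in $\lambda$. Let $X$ be as above. Each $\theta\in A\cap X$ equals $\cof((\gamma^+)^K)$ for some $\gamma\in C\cap X$, and $\gamma$ tends to $\lambda$ with $\theta$. So Theorem \ref{hulls} and \eqref{cofs} give eventual constancy on $A\cap X$. For the algebra, take the restrictions to $\lambda$ of the Skolem terms of $H_\chi$ with the parameter $K|\lambda^+$.
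\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Suppose there is no inner model with a Woodin cardinal. Take $A$ and the algebra for $\lambda=\aleph_\omega$, and add the $\aleph_n$ as constants. Then the cofinalities of every mutually stationary sequence are eventually constant on the infinite set $\{n:\aleph_n\in A\}$. This refutes (b). It also refutes (a), by taking an $f$ that alternates on this set.
\end{proof}

\begin{remark}
For $l\ge2$, part (a) needs neither Section 4 nor Fact \ref{witness} and Lemma \ref{phalanx}. In the proof of Theorem \ref{hulls}, the third claim of Proposition \ref{pullback} shows that both $\aleph_k$ and $\aleph_l$ occur cofinally often as cofinalities of successor cardinals of $K$ below $\delta$. Weak covering then forces $\delta\le\omega_2$, and so $l\le1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{third}]
Take $X$ as above for $\lambda=\aleph_\omega$, with $\cof(\sup(X\cap\aleph_n))=\mu_n$. Increasing $\eta$, we may assume $\eta\in X$. Let $\rho$ be the eventual value in Theorem \ref{hulls}. There are infinitely many $n$ with $\mu_n=\dots=\mu_{n+l-1}\neq\rho$. Fix a sufficiently large one.

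Let $\gamma=(\aleph_n^{+(l-2)})^K$. Let $\beta$ be the cardinal predecessor of $\aleph_n$ in $K$ if there is one, and let $\beta=\aleph_n$ otherwise. By weak covering, the cofinalities of $(\beta^+)^K$ and $(\gamma^+)^K$ lie among $\aleph_n,\dots,\aleph_{n+l-1}$. By \eqref{cofs}, the function in Theorem \ref{hulls} takes the value $\mu_n$ at both $\beta$ and $\gamma$. So neither belongs to $O_\eta$.

We claim that some $\kappa\in(\eta,\beta)$ overlaps $\gamma$. Some $\kappa'>\eta$ does, and $\kappa'\le\beta$ because $\kappa'$ is measurable in $K$. So suppose $\kappa'=\beta$, and let $\kappa>\eta$ overlap $\beta$. Let $E$ be a total extender with critical point $\beta$ and index in $(\gamma,(\gamma^+)^K)$. In $\ult(K,E)$, $\kappa$ overlaps $i_E(\beta)$, and hence $\gamma$ by Lemma \ref{isc}. The successor of $\gamma$ there is $\lh(E)$. By coherence, the indices of total $K$-extenders with critical point $\kappa$ are cofinal in $\lh(E)$. As $\lh(E)$ can be taken arbitrarily large below $(\gamma^+)^K$, $\kappa$ overlaps $\gamma$ in $K$.

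Thus $o^K(\kappa)\ge(\gamma^+)^K=(\aleph_n^{+(l-1)})^K$. Since $\kappa<\beta$, we have $(\kappa^{++})^K\le\aleph_n$, which gives the remaining inequalities.
\end{proof}

\section{Open Questions}

\begin{question}
Does either hypothesis of Theorem \ref{second} imply projective determinacy? What is the exact consistency strength of (a)?
\end{question}

The next question is from \cite{Ad}. Theorem \ref{first} applies to J\'onsson substructures of a singular cardinal. However, the cardinals at which their cofinalities are forced to grow might avoid the set $A$.

\begin{question}
Does $\ZFC$ prove that a J\'onsson cardinal $\kappa<\aleph_\kappa$ yields an inner model with a Woodin cardinal?
\end{question}

\section{Historical note}

The computation of cofinalities along a dropping branch is that of \cite{ACW,Ad}. That a witness to non-Woodinness limits the extenders on a cofinal branch is the idea behind the Martin--Steel branch uniqueness theorem; see \cite{Out}. Cardinals in the range of a branch embedding are used in a similar way by Gitik, Schindler and Shelah \cite{GSS}.

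Passing to a countably generated hull that witnesses a failure of iterability is Mitchell's idea \cite{Mit}. Adolf \cite{Ad} exploited the small cofinalities in such hulls. The final comparison in Proposition \ref{rigid} follows the maximality arguments of \cite[\S8]{CMIP} and \cite{SS}. Embedding normalization is due to Schlutzenberg and Steel, with a precursor in \cite{MitEmb}.

\begin{thebibliography}{CFM06}

\bibitem[ACW]{ACW} D. Adolf, S. Cox and P. Welch. Lower consistency bounds for mutual stationarity with divergent uncountable cofinalities. arXiv:1607.04790.

\bibitem[Ado19]{Ad} D. Adolf. Lower consistency bounds for mutual stationarity with divergent cofinalities and limited covering. arXiv:1908.01332.

\bibitem[Ado21]{AdPD} D. Adolf. Projective determinacy from long Chang's conjecture. arXiv:2112.08056.

\bibitem[CFM06]{CFM} J. Cummings, M. Foreman and M. Magidor. Canonical structure in the universe of set theory: part two. \emph{Ann. Pure Appl. Logic} 142:55--75, 2006.

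\bibitem[FM01]{FM} M. Foreman and M. Magidor. Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $\mathcal P_\kappa(\lambda)$. \emph{Acta Math.} 186:271--300, 2001.

\bibitem[GSS06]{GSS} M. Gitik, R. Schindler and S. Shelah. Pcf theory and Woodin cardinals. In \emph{Logic Colloquium '02}, Lecture Notes in Logic 27, 2006.

\bibitem[Jen]{Jen} R. Jensen. Forcing axioms compatible with CH. Handwritten notes.

\bibitem[JS13]{JS} R. Jensen and J. Steel. $K$ without the measurable. \emph{J. Symbolic Logic} 78:708--734, 2013.

\bibitem[LS97]{LS} K. Liu and S. Shelah. Cofinalities of elementary substructures of structures on $\aleph_\omega$. \emph{Israel J. Math.} 99:189--205, 1997.

\bibitem[Mit92]{MitEmb} W. Mitchell. Embeddings of iteration trees. arXiv:math/9204209.

\bibitem[Mit99]{Mit} W. Mitchell. J\'onsson cardinals, Erd\H{o}s cardinals, and the core model. \emph{J. Symbolic Logic} 64:1065--1086, 1999.

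\bibitem[MS94]{MS} W. Mitchell and J. Steel. \emph{Fine Structure and Iteration Trees}. Lecture Notes in Logic 3, Springer, 1994.

\bibitem[SS99]{SS} E. Schimmerling and J. Steel. The maximality of the core model. \emph{Trans. Amer. Math. Soc.} 351:3119--3141, 1999.

\bibitem[Sch21]{Sch} F. Schlutzenberg. Iterability for (transfinite) stacks. \emph{J. Math. Logic} 21(2):2150008, 2021.

\bibitem[SiS22]{SiS} B. Siskind and J. Steel. Full normalization for mouse pairs. arXiv:2207.11065.

\bibitem[Ste96]{CMIP} J. Steel. \emph{The Core Model Iterability Problem}. Lecture Notes in Logic 8, Springer, 1996.

\bibitem[Ste10]{Out} J. Steel. An outline of inner model theory. In \emph{Handbook of Set Theory}, Springer, 2010.

\end{thebibliography}

\end{document}
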